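\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}
\title{A Sharp Chaos Bound for Mutual Information\\ and the Scrambling Time of Kerr-$AdS_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a bound on chaos for the holographic mutual information $I$ between identical subsystems on the two sides of a stationary black hole perturbed by a shockwave. Using the null energy condition and the minimality of the HRT surface, we show that the loss $I_0-I$ is an increasing concave function of the strength of the shock. It follows that $-\dot I\leq 2\pi T_H(I_0-I)\leq 2\pi T_H\,\Ss$ throughout scrambling, where $\Ss$ is the black hole entropy. This holds in any dimension, for subsystems of any shape, and for shocks of any profile and any angular momentum per unit energy $\Ll$. The first inequality is saturated at early times. The result replaces the bound $2\pi T_H/(1-\mu\Ll)$ proposed for black holes with horizon velocity $\mu$, and excludes the reported rates above $2\pi T_H$. For Kerr-$AdS_4$ we obtain a stronger limit on $-\dot I$ for polar caps. We also show that the mutual information of hemispheres vanishes at a finite time $t_*\simeq(2\pi T_H)^{-1}\log\Ss$, and find the exact dependence of $t_*$ on $\Ll$.
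\end{abstract}

\section{Introduction}

Black holes are expected to scramble a small perturbation in a time logarithmic in their entropy $\Ss$ \cite{HP,SS}. One measure of this process is the exponential growth of out of time ordered correlators (OTOCs). Its rate obeys the bound of Maldacena, Shenker and Stanford \cite{MSS},
\begin{equation}
\lambda_L\leq\kappa_0\equiv 2\pi T_H=2\pi/\beta .
\end{equation}
Another measure is the mutual information $I=S_A+S_B-S_{A\cup B}$ between subsystems of the left and right CFTs in a thermofield double state. A perturbation released a time $t_0$ in the past becomes a shockwave, which lengthens the wormhole and lowers $I$ \cite{ShS,Leich,RSS}. The analyticity argument of \cite{MSS} concerns correlators and does not directly constrain $I$.

With rotation the two measures have appeared to disagree. A chemical potential weakens the general bound on correlators \cite{Halder}. Nevertheless the OTOC grows at the average rate $\kappa_0$ in rotating BTZ \cite{MS,Craps}, and at the rate $\kappa_0$ in the co-rotating frame of Kerr-$AdS_4$ \cite{BD}. Malvimat and Poojary \cite{MP4} studied the mutual information of two hemispheres in Kerr-$AdS_4$, for an equatorial shock with angular momentum per unit energy $\Ll$. Their index is the growth rate of the connecting surface in units of the horizon area,
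\begin{equation}\label{lmin}
\lambda_L^{(\rm min)}=-\frac{1}{\Ss}\frac{dI}{dt_0}.
\end{equation}
They evaluated it for a very strong shock on a surface in the equatorial plane. From plots of the result they concluded that it can exceed $\kappa_0$ but is bounded by
\begin{equation}\label{kappa}
\kappa=\frac{\kappa_0}{1-\mu\Ll},
\end{equation}
where $\mu$ is the horizon velocity. They also found the scrambling time $\kappa^{-1}\log\Ss$. The same method has been used for BTZ \cite{MP3}, Kerr-$AdS_5$ \cite{MP5}, Kerr-Sen-$AdS_4$ \cite{Pri1} and localized shocks \cite{Pri2}. In \cite{Pri1} even the bound by $\kappa$ is reported to fail for some parameters. Speed limits on entanglement growth are known for spatially uniform states \cite{LS,FD}, but we know of no general chaos bound for $I$.

In this article we derive one. Let $\delta I=I_0-I$ be the mutual information lost to the shock. We show that $\delta I$ is an increasing concave function of the strength of the shock, and hence that
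\begin{equation}\label{main}
0\;\leq\;\lambda_L^{(\rm min)}\;\leq\;\lambda_L\equiv\frac{d\log\delta I}{dt_0}\;\leq\;2\pi T_H .
\end{equation}
This holds at every strength of the shock, and the last inequality is saturated for weak shocks. We need $A$ and $B$ to be mirror images, as in \cite{MP4}. Their shape, the profile of the shock and the dimension are arbitrary. We work in classical Einstein gravity in the shockwave limit, with the usual regularity assumptions on HRT surfaces, which are listed in section 4.

For Kerr-$AdS_4$ we obtain two further results. For polar caps and axi-symmetric shocks,
\begin{equation}\label{main2}
\lambda_L^{(\rm min)}\leq\frac{\sqrt{-\Delta(r_c)}}{r_+^2+a^2}\leq\frac{2\pi T_H}{\sqrt{1+(a^2+6r_c^2)/l^2}},
\end{equation}
where $r_c$ is the minimum of the metric function $\Delta$. For hemispheres with $I_0>0$ and an equatorial shock of energy $E$, the mutual information vanishes at
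\begin{equation}\label{main3}
t_*=\frac{1}{2\pi T_H}\log\frac{\alpha_*\,\Ss}{\beta E(1-\mu\Ll)}+\Tt(\Ll).
\end{equation}
Here $\alpha_*$ is a finite positive number that depends only on $r_+/l$ and $a/l$. The delay $\Tt$ is an explicit integral which is smallest at $\Ll=0$ and diverges at the photon orbits. Thus the inequality $\lambda_L^{(\rm min)}\leq\kappa$ of \cite{MP4} is true for co-rotating shocks, but neither a rate above $2\pi T_H$ nor the time $\kappa^{-1}\log\Ss$ occurs. We trace the difference to the time coordinate and to the choice of surface.

Section 2 fixes our notation for the Kerr geometry. In section 3 we construct the shockwave and compute its strength. In section 4 we prove concavity and derive \eqref{main}--\eqref{main3}. Section 5 discusses the results, and two appendices show that the mutual information of hemispheres starts positive and ends at zero.

\section{Kerr-$AdS_4$}

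In Boyer-Lindquist coordinates the metric is
\begin{gather}
ds^2=\rho^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{R}{\Xi}d\phi\Big)^2,\\
R=r^2+a^2,\qquad \Delta=R\,(1+r^2/l^2)-2mr,\qquad \rho^2=r^2+a^2\cos^2\theta,\nonumber\\
\Delta_\theta=1-\frac{a^2}{l^2}\cos^2\theta,\qquad \Xi=1-\frac{a^2}{l^2}.\nonumber
\end{gather}
We take $0\leq a<l$ and $T_H>0$. A subscript $+$ on these functions denotes their value at the outer horizon $r_+$. The horizon is generated by $\xi=\partial_t+(a\Xi/R_+)\partial_\phi$, and
\begin{equation}
\kappa_0=\frac{\Delta'_+}{2R_+},\qquad \mu=\frac{a(1+r_+^2/l^2)}{R_+},\qquad \Ss=\frac{\pi R_+}{G_N\Xi}.
\end{equation}
Time translation in the non-rotating boundary frame is generated by $\xi-\mu\,\partial_\phi$, and energies refer to this vector. The two-sided geometry is dual to the thermofield double purification of $e^{-\beta(H-\mu J)}$ \cite{Mald}. The entropy of a boundary region is $\Aa/4G_N$, where $\Aa$ is the area of the smallest extremal surface homologous to it, the HRT surface \cite{RT,HRT}.

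\section{The Dray-'t Hooft solution}

\subsection{Kruskal coordinates}

In the right exterior define
\begin{equation}
U=-e^{\kappa_0(r_*-t)},\qquad V=e^{\kappa_0(r_*+t)},\qquad r_*=-\int_r^\infty\frac{R\,dr}{\Delta},
\end{equation}
and the co-rotating angles $x^i=(\theta,\ \phi-a\Xi t/R_+)$. Then $\xi=\kappa_0(V\partial_V-U\partial_U)$ and
\begin{equation}\label{kruskal}
ds^2=-2F\,dUdV+\gamma_{ij}dx^idx^j+(UdV-VdU)F_i\,dx^i+F_0\,(UdV-VdU)^2 ,
\end{equation}
with coefficients that are smooth functions of $UV$ and $x$. On the horizons
\begin{equation}\label{F}
F=\frac{2b\,\rho_+^2}{\Delta_+'^2},\qquad \sqrt\gamma=\frac{R_+\sin\theta}{\Xi},\qquad b\equiv\lim_{r\to r_+}\Delta\,e^{-2\kappa_0r_*}.
\end{equation}
The form \eqref{kruskal} is the general one for a bifurcate Killing horizon. It is invariant under
\begin{equation}
\Jj:(U,V,x)\mapsto(-U,-V,x),
\end{equation}
which exchanges the two exteriors.

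\subsection{The shift}

Consider a cut $V=-v(x)$ of the horizon $\Hh=\{U=0\}$. Its future null normals are $\partial_V$ and a vector $k$, normalized by $k\cdot\partial_V=-1$. The expansion along $k$ is a smooth function of $v$ and its first two derivatives. Invariance under $\xi$ makes this function homogeneous of degree one, so it is linear:
\begin{equation}\label{D}
\theta_k=\Dd v,\qquad \Dd=-\nabla^2+2\omega\cdot\nabla+\mathcal{V}.
\end{equation}
Here $\nabla$ belongs to $\gamma_{ij}$, and $\omega$ and $\mathcal V$ depend only on $x$.

The shockwave geometry \cite{DtH} joins the right half $U<0$ to the left half $U>0$ by the identification $V_L=V_R+h(x)$. By \eqref{D} the expansion jumps by $-\Dd h$ across $\Hh$. The Raychaudhuri equation then gives
\begin{equation}\label{shock}
\Dd h=8\pi G_N\,\varrho\geq0,
\end{equation}
where $\varrho$ is the momentum $p^V$ of the source per unit area. For Kerr-$AdS_4$ the operator was computed in \cite{BenTov,BD}. Eq.~(3.10) of \cite{BD} gives
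\begin{equation}\label{DKerr}
\rho_+^2\Dd=-\frac{1}{\sin\theta}\partial_\theta\big(\Delta_\theta\sin\theta\,\partial_\theta\big)+\kappa_0\Big(2r_+-\frac{\kappa_0a^2\sin^2\theta}{\Delta_\theta}\Big)+(\text{terms in }\partial_\phi,\ \partial_\phi^2).
\end{equation}
We have $\sin^2\theta\leq\Delta_\theta$, and
\begin{equation}
\kappa_0a^2\leq\frac{r_+a^2}{2R_+}\Big(1+\frac{a^2+3r_+^2}{l^2}\Big)\leq\frac32\,r_+ .
\end{equation}
Hence $\mathcal V>0$. By the maximum principle, every non-zero source gives a unique shift $h$, which is positive everywhere.

Now release a null particle with energy $E$ and angular momentum $E\Ll$ from the left boundary, a time $t_0$ in the past. Let $\Tt$ be the advanced time that elapses along its path to the horizon. It crosses $V=0$ at $U_0=e^{-\kappa_0(t_0-\Tt)}$. Evaluating its conserved charge $p\cdot\xi$ there gives $E(1-\mu\Ll)=\kappa_0U_0F\,p^V$, so that
\begin{equation}\label{pV}
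p^V=\frac{\delta\Ss}{2\pi F}\,e^{\kappa_0(t_0-\Tt)},\qquad \delta\Ss=\beta E(1-\mu\Ll).
\end{equation}
The shockwave limit is $G_N\to0$ and $t_0\to\infty$ at fixed $G_Np^V$. A general source is a superposition of such particles, whose directions and relative release times are arbitrary. Moving the whole source along $\xi$ rescales $\varrho$ and does nothing else. Therefore
\begin{equation}\label{scaling}
h=\alpha f(x),\qquad \alpha\propto G_N\,e^{\kappa_0t_0},\qquad f>0,\qquad \Dd f\geq0 .
\end{equation}
In general we vary $t_0$ by this flow. If the source or the subsystems are axi-symmetric, the accompanying rotation has no effect on $I$, and $t_0$ is ordinary boundary time.

\subsection{Shockwaves along the equator}

For a uniform equatorial ring, $\varrho=p^V\Xi\,\delta(\theta-\pi/2)/2\pi R_+$. Equations \eqref{F}, \eqref{shock} and \eqref{pV} give
\begin{equation}\label{ring}
\alpha=\frac{\delta\Ss}{\Ss}\,e^{\kappa_0(t_0-\Tt(\Ll))},\qquad \rho_+^2\Dd f=\frac{\Delta_+'^2}{b}\,\delta(\theta-\pi/2).
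\end{equation}
The profile $f$ is independent of $E$, $\Ll$ and $t_0$. These enter the geometry only through $\alpha$.

The exponent \eqref{kappa} arises in \cite{MP4} from the coordinate $\tau=(1-a\Ll/l^2)t-\Ll\phi$. Since $\xi\cdot\partial\tau=1-\mu\Ll$, we have $\kappa\,d\tau=\kappa_0\,dt$ along $\xi$. So $\kappa$ is the usual blueshift, measured per unit $\tau$ along a horizon generator. But $\tau$ is not single valued, and $e^{\kappa\tau}$ changes under a rotation, which leaves the ring as it was. One therefore cannot read $\kappa$ as a rate in boundary time. The release at fixed $\tau$ described in \cite{MP4} is a helical source, and it too obeys \eqref{scaling}.

\subsubsection{Turning point}

Equatorial null geodesics of unit energy satisfy
\begin{gather}
r^4\dot r^2=\Rr,\qquad r^2\dot t=\frac{R\,\Pi}{\Delta}+a(\Ll-a),\qquad \Pi=R-a\Ll(1+r^2/l^2),\\
\Rr=\Pi^2-\Delta(\Ll-a)^2=\Xi\Big(1-\frac{\Ll^2}{l^2}\Big)r^4+\Xi(a^2-\Ll^2)r^2+2m(\Ll-a)^2r .
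\end{gather}
Let $(\Ll_-,\Ll_+)$ be the interval around $\Ll=0$ on which $\Rr>0$ for all $r\geq r_+$, so that the ray falls in. For $|\Ll|=l$, $\Rr$ is negative at large $r$. For $\Ll=1/\mu$ it is negative just outside $r_+$, because $\Pi_+=R_+(1-\mu\Ll)$. The interval therefore ends before these values are reached. At its ends $\Rr$ has a double zero outside the horizon, which is a circular photon orbit. Inside the interval,
\begin{equation}\label{T}
\Tt(\Ll)=\int_{r_+}^\infty\frac{dr}{\Delta}\left[\frac{R\,\Pi+a(\Ll-a)\Delta}{\sqrt\Rr}-R\right],\qquad
\frac{d\Tt}{d\Ll}=\Xi^2\Ll\int_{r_+}^\infty\frac{r^4\,dr}{\Rr^{3/2}},
\end{equation}
where the second formula follows by differentiating the integrand. Thus $\Tt$ has a strict minimum at $\Ll=0$. Near a photon orbit $\Rr\simeq c_1(r-r_{\rm ph})^2+c_2|\Ll-\Ll_\pm|$ with $c_1,c_2>0$. Then $|\Tt'|\propto|\Ll-\Ll_\pm|^{-1}$, and $\Tt$ diverges logarithmically.

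\section{Extremal Surfaces}

In sections 4.1--4.3 the background is any two-sided $AdS$ black hole of the form \eqref{kruskal}, with a compact horizon, that obeys the null energy condition. The shift is any smooth function obeying \eqref{scaling}. Let $B$ be any region on the right boundary and let $A=\Jj B$. At $t=0$ these are identical subsystems.

The map $\Jj$ remains an isometry in the presence of the shock. On $\Hh$ it acts as $V_R\mapsto-V_R-h$, so it reflects each generator about the cut
\begin{equation}
C_\alpha:\quad V_R=-\tfrac12\,\alpha f(x).
\end{equation}
The geometry is thus a double across $C_\alpha$, of the kind used in \cite{EW,DF}. The perturbation acts unitarily on the left CFT, so $S_B$ does not depend on $\alpha$, and $S_A=S_B$ by symmetry. Hence
\begin{equation}
\delta I(\alpha)=S_{A\cup B}(\alpha)-S_{A\cup B}(0).
\end{equation}

We use the following properties of the HRT surface $X$ of $A\cup B$.
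\begin{enumerate}
\item[(i)] $X$ is a maximin surface \cite{Wall,MWW}. It has the least area in its homology class on some Cauchy slice $\Sigma$, and the least area on any other slice is no larger.
\item[(ii)] $X$ has the symmetries of the geometry that preserve $A\cup B$. This is automatic if $X$ is unique. In a tie we take the surface with the smallest entanglement wedge.\footnote{Tied surfaces can be placed on a common slice, on which the intersection of two least-area homology regions is again such a region \cite{Wall,Head}.}
\item[(iii)] We assume the usual regularity. Near $X$ the slice $\Sigma$ is spacelike, both are smooth on each side of the shock, and $X$ is transverse to the shock. $X$ depends smoothly on $\alpha$, except at isolated values where it branches continuously or where two branches exchange dominance.
\end{enumerate}

\subsection{First variation}

Since $X$ is acausal, it meets each generator of $\Hh$ at most once. By $\Jj$ invariance the intersection $c=X\cap\Hh$ must then lie on $C_\alpha$. So $X$ consists of a half $X_R$ in $U\leq0$ and its mirror image. The area is stationary when $c$ slides along $C_\alpha$, so the outward unit conormal $n$ of $X_R$ at $c$ is orthogonal to $C_\alpha$. From now on we work in the right half of the unperturbed geometry, where $\alpha$ enters only through the position of $C_\alpha$.

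Let $e$ be the unit normal to $c$ within $C_\alpha$, pointing out of the entanglement wedge. It is normal to $X_R$. Extend it to an orthonormal frame $(u,e)$ of the normal bundle of $X_R$, with $u$ future timelike, and set $k_\pm=u\pm e$. On $c$ the null vector $\partial_V$ is orthogonal to $C_\alpha$, so
\begin{equation}\label{dV}
\partial_V=p\,(u-n),\qquad p=-n\cdot\partial_V=F\,n^U>0 .
\end{equation}
Near $c$ we use coordinates $(Z,y,\sigma)$ on $\Hh$. Here $Z=-2V/f$, so that $C_\alpha$ is $Z=\alpha$. The coordinate $y$ is the $\gamma$-distance from $c$ along $e$, and $\sigma$ labels the points of $c$.

As $X_R$ is extremal, its area varies only through its edge:
\begin{equation}\label{first}
\delta\Aa(X_R)=\oint_cP\,\delta Z,\qquad P=\tfrac12\,pf>0 .
\end{equation}
By \eqref{dV}, a displacement $(\delta Z,\delta y)$ of the edge has normal part
\begin{equation}\label{edge}
\eta|_c=-P\,\delta Z\;u+\delta y\;e .
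\end{equation}
For an arbitrary change of the shift the two halves together give
\begin{equation}\label{mono}
4G_N\,\delta S_{A\cup B}=\oint_cp\,\delta h .
\end{equation}
Thus $S_{A\cup B}$ cannot decrease when $h$ increases pointwise.

\subsection{Second variation}

Let $X_s$ be a family of surfaces in $U\leq0$ with $X_0=X_R$. We take them anchored on $\partial B$, with their other edge at $(Z_s(\sigma),y_s(\sigma))$ in $\Hh$. By \eqref{first} the left side of
\begin{equation}\label{Q}
\Aa(X_s)-\oint_cP\,(Z_s-\alpha)=\Aa(X_R)+\tfrac12s^2\,Q[\eta]+O(s^3)
\end{equation}
is stationary at $s=0$. Its second derivative $Q$ is therefore a quadratic form in the normal velocity $\eta$ alone.

The bulk part of $Q$ is the standard one, $|\nabla^\perp\eta|^2$ plus terms without derivatives (see e.g.\ \cite{EF}). The edge part has no derivatives either. To see this, write $X_s$ as a normal graph over a slight extension of $X_R$. If the edge moves a distance $d$ along $n$, it adds $\oint(d+O(d^2))$ to the area. The combination $d-P(Z-\alpha)$ is a function on $\Hh$ that vanishes to first order on $c$, so it contributes a pointwise quadratic term. Writing $\eta=a_+k_++a_-k_-$ and using $k_+\cdot k_-=-2$, we have
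\begin{align}\label{Qsplit}
Q[\eta]={}&\int_{X_R}\Big[-4(\nabla a_++w\,a_+)\cdot(\nabla a_--w\,a_-)+W\,a_+a_-\Big]+\oint_c\widetilde W\,a_+a_-\nonumber\\
&+Q[a_+k_+]+Q[a_-k_-].
\end{align}
Here $w$ is the connection of the normal bundle, and gradients are taken on $X_R$. We will not need the functions $W$ and $\widetilde W$.

\subsubsection{Null deformations}

Let $\mathcal N$ be the null hypersurface generated by $k_+$ from the extended $X_R$. Take $X_s$ to be its cut at affine parameter $s\psi$, truncated at $\Hh$, where $\psi$ is a function on $X_R$. The intersection $Y=\mathcal N\cap\Hh$ is a graph $Z(y,\sigma)$. By \eqref{edge} we have $y_s=s\psi+O(s^2)$, and on $c$
\begin{equation}
Z=\alpha,\qquad \partial_yZ=-1/P .
\end{equation}

The area of $X_s$ differs from that of $X_R$ for two reasons. The generators focus, at the rate $\mathcal E_+=\sigma_+^2+R_{\mu\nu}k_+^\mu k_+^\nu\geq0$, where $\sigma_+$ is their shear. Also, the generators that reach $\Hh$ first are lost. Up to $O(s^3)$, the lost area is the signed area of the strip of $Y$ between $y=0$ and $y=y_s$. Areas on $\Hh$ are measured by $\gamma_{ij}$, whose area element is $(1+Ky+\dots)\,dy\,d\sigma$, with $K$ the mean curvature of $c$. Thus
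\begin{equation}
\Aa(X_s)=\Aa(X_R)-\frac{s^2}{2}\int_{X_R}\mathcal E_+\psi^2-\oint_c\Big(y_s+\frac K2y_s^2\Big)+O(s^3).
\end{equation}
Inserting this and $Z_s-\alpha=-y_s/P+\frac12y_s^2\,\partial_y^2Z+O(s^3)$ in \eqref{Q} gives
\begin{equation}
Q[\psi k_+]=-\int_{X_R}\mathcal E_+\psi^2-\oint_c\big(K+P\,\partial_y^2Z\big)\psi^2 .
\end{equation}

It remains to find $\partial_y^2Z$. The surface $Y$ is the cut $v=fZ/2$ of $\Hh$, and its transverse null normal generates $\mathcal N$. The expansion of $\mathcal N$ vanishes on $X_R$, so \eqref{D} gives $\Dd(fZ)=0$ on $c$. Since $Z$ is constant along $c$, this reads
\begin{equation}
\alpha\,\Dd f-f\big(\partial_y^2Z+K\partial_yZ\big)-2\big(\partial_yf-f\omega_y\big)\partial_yZ=0 .
\end{equation}
The calculation for $k_-$ is the same with $y\to-y$. Together they give
\begin{gather}
Q[\psi k_\pm]=-\int_{X_R}\mathcal E_\pm\psi^2-\oint_c(N\pm M)\,\psi^2,\label{null}\\
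N=\alpha P\,\frac{\Dd f}{f}\geq0,\qquad M=2\big(K+\partial_y\log f-\omega_y\big).\nonumber
\end{gather}
The term $M$ contains the shape of $c$, the slope of the profile and the rotation of the horizon. It has no definite sign, but it cancels between the two null directions. The parallelogram identity then gives
\begin{equation}\label{sum}
Q[\psi u]+Q[\psi e]=\tfrac12\big(Q[\psi k_+]+Q[\psi k_-]\big)\leq0 .
\end{equation}
This holds however the frame $(u,e)$ is extended away from $c$.

\subsubsection{Stability}

We next show that the frame can be extended so that $Q[\psi e]\geq0$ for every $\psi$ vanishing at the $AdS$ boundary, with no condition on $c$. This is not immediate from (i), because $\Sigma$ need not be $\Jj$ invariant.

Put $e_\zeta=\cosh\zeta\;e+\sinh\zeta\;u=\frac12(\exp(\zeta)k_+-\exp(-\zeta)k_-)$. From \eqref{Qsplit} and \eqref{null},
\begin{equation}\label{zeta}
Q[\psi e_\zeta]=Q_0[\psi]-\int_{X_R}\psi^2\Big(|\nabla\zeta+w|^2+\frac14\sum_\pm\mathcal E_\pm\exp(\pm2\zeta)\Big)-\frac12\oint_c\psi^2\big(N\cosh2\zeta+M\sinh2\zeta\big),
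\end{equation}
where $Q_0$ does not depend on $\zeta$. The bulk term is concave in $\zeta$.

Let $e_{\zeta_1}$ be the outward normal of $X_R$ within $\Sigma$. Let $e_{\zeta_2}$ be the image under $\Jj$ of the corresponding normal of the left half. Deform $X$ within $\Sigma$, and map its left half to the right by $\Jj$. The two edges are glued across the shock, so they satisfy
\begin{equation}
y^{(1)}_s=y^{(2)}_s,\qquad Z^{(1)}_s+Z^{(2)}_s=2\alpha .
\end{equation}
By \eqref{edge} this means that $\zeta_2=-\zeta_1$ on $c$, and that we may use the same amplitude $\psi$ on both halves. It also means that the terms $\oint P(Z_s-\alpha)$ cancel when we add \eqref{Q} for the two halves. Minimality on $\Sigma$ therefore gives $Q[\psi e_{\zeta_1}]+Q[\psi e_{\zeta_2}]\geq0$.

Now take $\bar\zeta=\frac12(\zeta_1+\zeta_2)$, which vanishes on $c$. In the sum of \eqref{zeta} over $\zeta_1$ and $\zeta_2$ the terms in $M$ cancel, and $N\cosh2\zeta_1\geq N$. With the concavity of the bulk term this gives
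\begin{equation}
2Q[\psi e_{\bar\zeta}]\geq Q[\psi e_{\zeta_1}]+Q[\psi e_{\zeta_2}]\geq0 .
\end{equation}
We boost the frame by $\bar\zeta$, which leaves it unchanged on $c$. In the new frame, using \eqref{sum},
\begin{equation}\label{signs}
Q[\psi e]\geq0,\qquad Q[\psi u]\leq0\qquad\text{for all }\psi .
\end{equation}

\subsection{The bound on chaos}

Apply \eqref{Q} to the halves of the HRT surfaces at strength $\alpha+s$. Then $Z_s=\alpha+s$, so $d^2\Aa(X_R)/d\alpha^2=Q[\eta]$, where $\eta=\psi_1u+\psi_2e$ is the velocity of this family. Each member is stationary under deformations that keep $Z$ fixed on the edge. Differentiating this statement in $s$ shows that $\eta$ is $Q$-orthogonal to all such deformations. By \eqref{edge}, $\psi_2e$ is one of them. Hence $Q[\psi_1u]=Q[\eta-\psi_2e]=Q[\eta]+Q[\psi_2e]$, and \eqref{signs} gives
\begin{equation}\label{concave}
2G_N\frac{d^2S_{A\cup B}}{d\alpha^2}=Q[\psi_1u]-Q[\psi_2e]\leq0 .
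\end{equation}
Where $X$ branches continuously, the first derivative is continuous by \eqref{mono}. Where two branches exchange dominance, $S_{A\cup B}$ is the smaller of two functions, so its derivative jumps down. Therefore \emph{$\delta I(\alpha)$ is non-decreasing and concave for all $\alpha\geq0$.}

Since $\delta I(0)=0$, concavity implies
\begin{equation}\label{tangent}
0\leq\alpha\,\delta I'(\alpha)\leq\delta I(\alpha)\leq\alpha\,\delta I'(0).
\end{equation}
We also have $\delta I\leq\Ss$. Let $\bar B$ be the complement of $B$ on the right boundary. Subadditivity and purity give $S_{A\cup B}(\alpha)\leq2\min(S_B,S_{\bar B})\leq S_B+S_{\bar B}$. Strong subadditivity for $A\cup B$ and the whole left CFT gives $S_{A\cup B}(0)+\Ss\geq S_B+S_{\bar B}$. Combining these with \eqref{tangent} and $d\alpha/dt_0=\kappa_0\alpha$, we obtain
\begin{equation}\label{bound}
\boxed{\;0\leq-\frac{dI}{dt_0}\leq2\pi T_H\,(I_0-I)\leq2\pi T_H\,\Ss\;}
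\end{equation}
which is \eqref{main}.

The constant $2\pi T_H$ cannot be lowered. By \eqref{mono} and \eqref{tangent}, $\delta I'(0)$ is finite, and it is positive unless the shock has no effect at all. So $\lambda_L\to2\pi T_H$ as $\alpha\to0$. The last inequality in \eqref{tangent} also shows that the loss never exceeds its linear approximation, which is of order $G_N^0\,e^{\kappa_0t_0}$. Losing a finite fraction of $\Ss$ therefore takes a time of at least $\kappa_0^{-1}\log\Ss$, up to terms that stay finite as $G_N\to0$.

The profile $f$ of a thin ring is not smooth, but it is the uniform limit of the profiles $f_j$ of smeared rings. For large $j$ we have $(1-\epsilon)f_j\leq f\leq(1+\epsilon)f_j$. By \eqref{mono} the functions $\delta I$ then converge, and our inequalities hold in the limit.

Working with the true HRT surface matters in this case. By \eqref{ring}, $f$ has a cusp at the equator and decreases on both sides. Push the equatorial extremal surface off the equator, within any slice. Its area changes by $\oint p\,\delta h$, which is negative and linear in the displacement. So for a thin ring the equatorial surface used in \cite{MP4} is not the HRT surface at any $\alpha>0$.

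\subsection{Polar caps in Kerr-$AdS_4$}

Let $B$ be a polar cap of any size and let the shock be axi-symmetric. If $X$ does not connect the two boundaries, $I$ is constant. Otherwise $X_R$ is a surface of revolution from $\partial B$ to a circle $c$. We do not assume that it lies in the equatorial plane. Increasing $t_0$ moves $C_\alpha$ along $\xi$, so by \eqref{first}
\begin{equation}
-\frac{dI}{dt_0}=\frac{1}{2G_N}\oint_cn\cdot\xi .
\end{equation}
The flux of a Killing vector along an extremal surface is conserved, so we may evaluate it on any circle of $X_R$.

The surface starts at $V>0$ and ends at $U=0$, $V<0$. It therefore has a segment in the past interior with $r=r_+$ at both ends, and $r$ has a minimum on this segment. There $n$ is tangent to the spacelike hypersurface of constant $r$, and it is orthogonal to $\partial_\phi$. Let $\xi_\perp$ be the part of $\xi$ orthogonal to $\partial_\phi$. The Cauchy-Schwarz inequality gives
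\begin{equation}
\oint n\cdot\xi\leq2\pi\sqrt{g_{\phi\phi}}\,|\xi_\perp|=2\pi\sqrt{g_{tt}g_{\phi\phi}-g_{t\phi}^2}=\frac{2\pi}{\Xi}\sqrt{-\Delta\,\Delta_\theta}\,\sin\theta\leq\frac{2\pi}{\Xi}\sqrt{-\Delta(r_c)} ,
\end{equation}
where $\Delta'(r_c)=0$. Dividing by $2G_N\Ss$ gives the first inequality of \eqref{main2}. The limiting value is the growth rate of a critical surface of Hartman-Maldacena type \cite{HM}. Here it bounds the rate at all times.

For the second inequality, note that $\Delta''=2+(2a^2+12r^2)/l^2$ increases on $[r_c,r_+]$. Hence
\begin{equation}
(2\kappa_0R_+)^2=\Delta_+'^2=2\int_{r_c}^{r_+}\Delta'\Delta''\,dr\geq-2\,\Delta''(r_c)\,\Delta(r_c),
\end{equation}
which completes the derivation of \eqref{main2}.

\subsection{Scrambling time}

Finally take hemispheres at $t=0$ and the ring \eqref{ring}, and suppose that $I_0>0$. Appendix A shows that this is so for all $a<l$ when $r_+\geq4l$. Appendix B shows that $I=0$ for large enough $\alpha$. As $I$ is convex and non-increasing in $\alpha$, it decreases strictly until a finite value $\alpha_*>0$ and vanishes afterwards. The ratio $I/\Ss$ depends only on $\alpha$, $r_+/l$ and $a/l$. So $\alpha_*$ is independent of $E$, $\Ll$ and $G_N$. Setting $\alpha=\alpha_*$ in \eqref{ring} gives
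\begin{equation}\label{tstar}
2\pi T_H\,t_*=\log\frac{\Ss}{\beta E}+\log\frac1{1-\mu\Ll}+2\pi T_H\,\Tt(\Ll)+\log\alpha_* ,
\end{equation}
which is \eqref{main3}. No expansion in large $\alpha$ has been made.

We can also bound $\alpha_*$. For $r_+\geq4l$ the unperturbed HRT surface is the equatorial one at $t=0$ (appendix A). On it $p=\sqrt{F/2}$, and $c$ has length $2\pi R_+/\Xi r_+$. Then \eqref{mono} gives $\delta I'(0)=\Ss\sqrt b\,f(\pi/2)/2\Delta'_+$. From \eqref{tangent} and \eqref{I0},
\begin{equation}
\alpha_*\geq\frac{I_0}{\delta I'(0)}\geq\frac{2\Delta'_+}{\sqrt b\,f(\pi/2)}\left(\frac1{\sqrt8}-1.403\,\frac{l}{r_+}\right).
\end{equation}

\section{Conclusions \& Discussions}

We have shown that the mutual information lost to a shockwave is concave in the strength of the shock. Its Lyapunov index therefore starts at $2\pi T_H$ and never exceeds that value, even when the backreaction is large. The BTZ result $\delta I\propto\log(1+\alpha/2)$ of \cite{ShS} is the simplest example. The derivation does not require solving for the extremal surface. It applies to Kerr-$AdS_5$ and to charged black holes such as Kerr-Sen-$AdS_4$, provided the horizon is compact and the shift is positive. In those cases a surface that grows faster than \eqref{bound} allows cannot be the one that computes the entropy. The bound also tends to zero with $T_H$ however $\Ll$ is scaled, so no finite rate survives when extremality is approached within the shockwave limit.

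The angular momentum of an equatorial ring only translates the curve $I(t_0)$ in time. One part of this translation is the term $\log(1-\mu\Ll)^{-1}$ found in \cite{MP4}, whose analogue for charged shocks appears in \cite{Hor}. It expresses that the strength of the shock is set by the entropy $\delta\Ss$ that it adds. The other part is $\Tt(\Ll)$. By \eqref{T}, at fixed $\delta\Ss$ angular momentum of either sign strictly delays scrambling, and the delay is unbounded near the photon orbits. Related delays were studied for OTOCs in BTZ and Schwarzschild-$AdS$ in \cite{Stall}.

Several questions remain. We have not found $\alpha_*$ in closed form. The mirror symmetry between $A$ and $B$ is used throughout sections 4.1--4.3, and we do not know whether concavity holds without it. It would also be useful to derive \eqref{bound} in the boundary theory, which might show how it is corrected at finite $N$ and finite coupling.

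\appendix
\section{The initial mutual information}

We use a calibration, in the spirit of \cite{FH}. Let $r_+\geq4l$, and work on the exterior part $\Sigma_0$ of the slice $t=0$. Its inner boundary is the bifurcation sphere $\Bb$. Define
\begin{equation}
\Lambda^2=R^2-a^2\Delta=\Xi Rr^2+2ma^2r,\qquad g(r)=g_0+\int_{r_+}^r\frac{\Lambda\,dr}{\sqrt\Delta},\qquad \Omega=\frac1\Xi\,d\big(g\sin^4\theta\;d\phi\big).
\end{equation}
The function $\Lambda$ increases from $\Lambda_+=R_+$. So $g/\Lambda\leq g_0/R_++\nu$, where $\nu=\int_{r_+}^\infty dr/\sqrt\Delta$. For $r\geq r_+\geq a$ we have $\Delta\geq r(r^3-r_+^3)/l^2$, and hence
\begin{equation}
\nu\leq\frac{l}{3r_+}\,{\rm B}\big(\tfrac13,\tfrac12\big)<1.403\,\frac{l}{r_+}<\frac1{\sqrt8}.
\end{equation}
Thus $8g^2\leq\Lambda^2$ whenever $0\leq g_0\leq R_+(8^{-1/2}-\nu)$. From $\sin^2\theta\leq\Delta_\theta$ we also have $\Delta_\theta R^2-a^2\Delta\sin^2\theta\geq\Delta_\theta\Lambda^2$. Therefore
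\begin{equation}
|\Omega|^2=\frac{\Lambda^2\sin^6\theta+16\,g^2\Delta_\theta\sin^4\theta\cos^2\theta}{\Delta_\theta R^2-a^2\Delta\sin^2\theta}\leq\sin^4\theta\,(1+2\cos^2\theta)\leq1 ,
\end{equation}
with $|\Omega|=1$ only on the equator. The area of any surface is at least the integral of $\Omega$ over it, which is fixed by Stokes' theorem.

First take $g_0=0$. Then the equatorial annulus has the least area among surfaces from $\partial B$ that may end anywhere on $\Bb$. Its double is extremal and has least area on a Cauchy slice, so by (i) it is the HRT surface of $A\cup B$.

Next take $g_0$ as large as allowed. Any surface whose only boundary is $\partial B$ exceeds the annulus in area by at least $2\pi g_0/\Xi$. Let $\Gamma_B$ be the least-area surface in $\Sigma_0$ homologous to $B$. It can be chosen axi-symmetric. It is then invariant under $(t,\phi)\to(-t,-\phi)$ and hence extremal, so it computes $S_B$. We conclude that
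\begin{equation}\label{I0}
I_0\geq\frac{\pi g_0}{G_N\Xi}\geq\Big(\frac1{\sqrt8}-1.403\,\frac l{r_+}\Big)\Ss>0 .
\end{equation}

\section{Vanishing of the mutual information}

Let $B$ be a hemisphere at $t=0$, and let $f$ be positive and Lipschitz, with minimum $f_0$. For large $\alpha$ we construct a slice from the right boundary to $C_\alpha$ on which $\Gamma_B$ has least area, even among surfaces allowed to end on $C_\alpha$. Doubling this slice by $\Jj$ and using (i) gives $S_{A\cup B}\geq S_A+S_B$, so that $I=0$.

\emph{The slice.} Fix a small $\epsilon$. At each $x$ follow $U=-V$ inward to $(U,V)=(-2\epsilon,2\epsilon)$, and then a straight line to $(-\epsilon,-\epsilon)$. Continue along $UV=\epsilon^2$ to $V=-\alpha f_0/4$, and finish with a straight line to $(0,-\alpha f/2)$. On the hyperbola use the coordinate $z=\epsilon\log|V/\epsilon|$, and continue $z$ linearly over a range $\epsilon$ on each straight piece. By \eqref{kruskal} the last three pieces form a spacelike cylinder with metric
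\begin{equation}
q\,dz^2+\gamma_{ij}dx^idx^j+O(\epsilon).
\end{equation}
Here $q$ lies between positive constants independent of $\epsilon$ and $\alpha$, and $q=2F$ on the hyperbola. The range of $z$ exceeds $\epsilon\log(\alpha f_0/4\epsilon)$. We let $\epsilon\to0$, with $\alpha$ growing fast enough that this range diverges. The slices converge to $\Sigma_0$ with a half-infinite cylinder attached along $\Bb$.

\emph{The minimizers.} We use the compactness theorem and the density estimate for area-minimizing boundaries \cite{Maggi}. The latter says that such a boundary has at least a fixed area within a fixed distance of each of its points. It is uniform here because the metrics are uniformly bi-Lipschitz.

A minimizer has at most the area of one cross-section inside the cylinder. Otherwise we could remove that part and close the surface at the mouth. By the density estimate it must then miss some cross-section with $z\leq z_0$, where $z_0$ is independent of $\epsilon$. By minimality it has no part beyond that cross-section. We may suppose that its homology region is empty there, after exchanging the two hemispheres if necessary.

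A subsequence of these minimizers converges to a minimizer in the limiting space. Projecting the cylinder onto $\Bb$ does not increase area. So the projected limit is a least-area surface in $\Sigma_0$ homologous to $B$. Since $\Bb$ is minimal, the maximum principle implies that this surface either contains $\Bb$ or avoids it. If it contained $\Bb$, its area would be at least $\Aa(\Gamma_{\bar B})+\Aa(\Bb)>\Aa(\Gamma_B)$. It therefore avoids $\Bb$, and the limit has no part in the cylinder.

The density estimate makes the convergence hold in Hausdorff distance. So for some small $\epsilon$ the minimizer lies in the part $V>2\epsilon$ of the slice, which belongs to $\Sigma_0$. Its area is then $\Aa(\Gamma_B)$. This gives $I=0$ at a finite $\alpha$, and by \eqref{mono} at every larger $\alpha$.

\end{document}
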